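\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tod}{\xrightarrow[n\to\infty]{\mathcal{D}}}
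\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title[Moments and fluctuations of convex hulls]{Moments and fluctuations of convex hulls of stable random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We find the asymptotics of the moments of all intrinsic volumes of the convex hull of a random walk in $\R^d$ attracted to a stable law. The drift is arbitrary, general position is not assumed, and the range of moments is best possible. We also find the asymptotics of the variance of every intrinsic volume for every walk with a finite second moment. If the walk has a drift and its steps do not fluctuate along it, the first intrinsic volume obeys a central limit theorem on the scale $\sqrt{\log n}$. The conjecture of McRedmond and Wade that the variance of the perimeter is then asymptotic to a multiple of $\log n$ is shown to hold, with an explicit constant, when the third moment is finite, and to fail in general.
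\end{abstract}

\maketitle

\section{Introduction}

The study of convex hulls of random walks began with the formula of Spitzer and Widom \cite{SW} for the mean perimeter in the plane. Snyder and Steele \cite{SS} bounded the variance of the perimeter, and Wade and Xu \cite{WX1,WX2} obtained limit laws and variance asymptotics for the perimeter and the area. In higher dimensions the natural functionals are the intrinsic volumes. Their means were computed by Vysotsky and Zaporozhets \cite{VZ} for walks in general position, by Molchanov and Wespi \cite{MW} for symmetric stable processes, and recently by Bolotin and Zaporozhets \cite{BZ} for all integrable walks and L\'evy processes. Laws of the iterated logarithm can be found in \cite{CSSW}.

Let $d\ge2$, let $\bY_1,\bY_2,\dots$ be i.i.d.\ random vectors in $\R^d$, and put $\bS(n)=\bY_1+\dots+\bY_n$, $\bS(0)=0$. Throughout we assume that for some $b_n>0$ and $\ba_n\in\R^d$,
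\begin{equation}\label{DA}
\frac{\bS(n)-\ba_n}{b_n}\tod\bX(1),
\end{equation}
where $\bX$ is an $\alpha$-stable L\'evy process, $\alpha\in(0,2]$, and $\bX(1)$ is not constant. We call $\bX$ \emph{full} if no affine hyperplane carries the law of $\bX(1)$. We write $K_n=\conv\{\bS(0),\dots,\bS(n)\}$ and $V_m(n)=V_m(K_n)$ for its $m$-th intrinsic volume, $1\le m\le d$. When the mean of $\bY_1$ exists it is denoted by $\mu$.

Our starting point is the article of Cygan, Sandri\'c and \v{S}ebek \cite{CSS}. Its main results give the asymptotics of $\E[V_m(n)]$. For $\alpha>1$ and $\mu=0$ this is done under the general position assumption, which the formula of \cite{BZ} now allows one to drop. For $\mu\ne0$ and $m\ge2$ it is done when $\bY_1$ has more than $m$ moments, so that only Gaussian limits occur. The variance is treated when $\bY_1$ is in general position and has more than $2m$ moments; in the plane, \cite{WX2} likewise needs more than four moments for the area. The non-symmetric case $\alpha=1$ is left open.

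Our first goal is to remove all these restrictions. Call $p>0$ \emph{admissible} if
\[
p<\alpha,\qquad\text{or}\qquad \alpha=2\ \text{ and }\ \E\|\bY_1\|^p<\infty .
\]
This condition does not involve $m$ or $d$. We prove that for every $\alpha\in(0,2]$, every $m$ and every admissible $p$, if $\bX$ is full then
\begin{equation}\label{main}
\E\bigl[V_m(n)^p\bigr]\sim\E\bigl[V_m\bigl(\conv\{t\ba_n+b_n\bX(t):0\le t\le1\}\bigr)^p\bigr].
\end{equation}
We identify the normalization and the limit, and we show that the range of $p$ cannot be enlarged (Theorem \ref{thm:mom} and Corollary \ref{cor:unified}). For instance, if $\alpha>1$ and $\mu\neq0$, then $V_m(n)/(nb_n^{m-1})$ converges in law and with all admissible moments. Taking $p=2$ gives the variance asymptotics under a finite second moment, which is also necessary for the variance to exist.

The first intrinsic volume of a walk with drift needs a separate treatment, because its limit is deterministic. It was conjectured in \cite{CSS} that $\Var V_1(n)$ is of order $n$ in every dimension, as was proved for non-degenerate planar walks in \cite{WX1}. We show that this is so exactly when $\ip{\bY_1}{\mu}$ is not constant. The remaining walks are time-space diagrams of $(d-1)$-dimensional walks, and they are much more delicate. For such walks in the plane, Wade and Xu \cite{WX1} conjectured that the perimeter $L_n$ has variance $O(\log n)$, and McRedmond and Wade \cite[Conjecture 1.13]{McW} conjectured that $\Var L_n/\log n$ has a limit in $(0,\infty)$ whenever the second moment is finite. Alsmeyer, Kabluchko, Marynych and Vysotsky \cite{AKMV} found the limit laws and the variance of the length of the convex minorant, which is the lower part of the boundary; see \cite{BGM} for L\'evy processes. They deduced that $\Var L_n=O(\log n)$ under a third moment and suspected that the conjecture fails without it. Their permutation method does not capture the dependence between the two parts of the boundary, and they left the limit law of $L_n$ as an open problem \cite[Remark 1.4]{AKMV}.

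We solve these problems in every dimension (Theorem \ref{thm:log} and Proposition \ref{prop:stable}). Under a second moment alone, we prove a central limit theorem for $V_1(n)$ and show that
\[
\Var V_1(n)\sim\gamma\log n+\Lambda_n,
\]
where $\gamma>0$ depends only on the drift and the covariance matrix, and $\Lambda_n$ is an explicit contribution of large steps, bounded if the third moment is finite. In the plane we evaluate $\gamma$ (Corollary \ref{cor:plane}). Two questions are not answered here. For non-admissible $p$ we prove divergence but give no rate. For infinite-variance walks with drift such that $\ip{\bX(1)}{\mu}=0$, we find the fluctuations of $V_1(n)$ only for time-space walks with $\alpha<2$.

After fixing notation, we prove convergence in law in Section \ref{sec:law} and convergence of moments in Section \ref{sec:mom}. Section \ref{sec:var} deals with the variance and with the fluctuations of $V_1(n)$. The letters $c,C$ stand for positive constants which may depend on the law of $\bY_1$, but never on $n$ or $k$.

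\subsection*{Stable random walks}
Put $\eta_{n,i}=(\bY_i-\ba_n/n)/b_n$ and $\bX_n(t)=\sum_{i\le nt}\eta_{n,i}$, $t\in[0,1]$. We use the following standard consequences of \eqref{DA}, see \cite[Section XVII.5]{Feller} and \cite[Chapters 15 and 16]{Kal}. The processes $\bX_n$ converge in law to $\bX$ in the Skorokhod $J_1$ topology, $\|\ba_n\|=o(nb_n)$, and
\begin{equation}\label{array}
\sup_n\, n\Bigl(\bigl\|\E[\eta_{n,1};\|\eta_{n,1}\|\le1]\bigr\|+\E\bigl[\|\eta_{n,1}\|^2\wedge1\bigr]+\Prob(\|\bY_1\|>b_n)\Bigr)<\infty .
\end{equation}
The sequence $b_n$ is regularly varying with index $1/\alpha$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, for $0<\alpha'<\alpha<\alpha''$,
\begin{equation}\label{potter}
c\,(N/n)^{1/\alpha''}\le b_N/b_n\le C\,(N/n)^{1/\alpha'},\qquad N\ge n\ge1 .
\end{equation}
Let $r_n=\|\ba_n\|/b_n$. We distinguish two regimes:
\begin{itemize}
\item[(A)] $\ba_n/b_n$ converges to some $\mathbf v\in\R^d$;
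\item[(B)] $r_n\to\infty$, and $\be_n=\ba_n/\|\ba_n\|$ converges to some $\be$.
\end{itemize}
For $\alpha<1$ we take $\ba_n=0$, which gives (A). For $\alpha>1$ we take $\ba_n=n\mu$, which gives (A) if $\mu=0$ and (B) otherwise. If the second moment is finite we also take $b_n=\sqrt n$, so that $\bX$ is a Brownian motion whose covariance matrix $\Sigma\ne0$ is that of $\bY_1$. For $\alpha=1$, every subsequence has a further subsequence satisfying (A) or (B). Theorems \ref{thm:law} and \ref{thm:mom} hold along such subsequences with the same proofs, so they describe all possible limits.

\subsection*{Geometric preliminaries}
Our reference is \cite{Sch}. Convex hulls are always taken closed. Let $B^d$ be the unit ball and $\kappa_d$ its volume. The mixed volume $V(\cdot,\dots,\cdot)$ of $d$ compact convex sets is Minkowski multilinear, monotone, continuous in the Hausdorff metric, and is multiplied by $|\det T|$ under a linear map $T$. Writing $K[m]$ for $m$ copies of $K$, we have
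\begin{equation}\label{mixed}
V_m(K)=\binom dm\frac{V(K[m],B^d[d-m])}{\kappa_{d-m}},\qquad \Vol_d(K+\rho B^d)=\sum_{m=0}^d\rho^{d-m}\kappa_{d-m}V_m(K).
\end{equation}
A mixed volume containing the same segment twice vanishes. Hence
\begin{equation}\label{segment}
V_m(K+[0,x])\le V_m(K)+C\|x\|V_{m-1}(K).
\end{equation}
Kubota's formula states that $V_m(K)$ is a constant multiple of the average of $\Vol_m(K|E)$ over $m$-dimensional subspaces $E$, where $K|E$ is the orthogonal projection. We write $\Delta(x_1,\dots,x_m)$ for the $m$-dimensional volume of the parallelotope spanned by $x_1,\dots,x_m$, and set $\Delta=1$ for $m=0$. Finally, the map $f\mapsto\conv f[0,1]$ is continuous from the Skorokhod space to the space of compact convex sets \cite[Lemma 1.1]{CSS}.

\section{Convergence of convex hulls}\label{sec:law}

In regime (B) the hull is stretched in one direction, and for $m<d$ the functional $V_m$ does not scale under such a map. The next lemma supplies the missing scaling. For a unit vector $\be$ and $r\ge1$, let $D_{\be,r}$ be the linear map which multiplies $\be$ by $r$ and fixes $\be^\perp$. Put
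\[
U_m(K)=\int_\R V_{m-1}\bigl(K\cap(t\be+\be^\perp)\bigr)\dd t,
\]
where empty sections contribute zero.

\begin{lemma}\label{lem:stretch}
If compact convex sets $K^{(n)}$ converge to $K$, $\be_n\to\be$ and $r_n\to\infty$, then
\[
V_m\bigl(D_{\be_n,r_n}K^{(n)}\bigr)/r_n\longrightarrow U_m(K).
\]
Moreover, $V_m(D_{\be,r}K)/r$ is non-increasing in $r$.
\end{lemma}

\begin{proof}
By \eqref{mixed},
\[
\frac{V_m(D_{\be,r}K)}{r}=\binom dm\frac{V(K[m],D_{\be,r}^{-1}B^d[d-m])}{\kappa_{d-m}} .
\]
The ellipsoids $D_{\be,r}^{-1}B^d$ decrease with $r$, and $D_{\be_n,r_n}^{-1}B^d\to B_\perp:=B^d\cap\be^\perp$. So the limit exists and equals $\binom dm V(K[m],B_\perp[d-m])/\kappa_{d-m}$. Fubini's theorem and the Steiner formula in $\be^\perp$ give
\[
\Vol_d(K+\rho B_\perp)=\sum_{m=1}^{d}\rho^{d-m}\kappa_{d-m}U_m(K).
\]
It remains to compare the coefficients of $\rho^{d-m}$.
\end{proof}

We also record a version for parallelotopes. If $t_i>0$, $x_i\in\be^\perp$ and $y_i=x_i/t_i$, then, as $r\uparrow\infty$,
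\begin{equation}\label{gram}
r^{-1}\Delta(rt_1\be+x_1,\dots,rt_m\be+x_m)\ \downarrow\ t_1\cdots t_m\,\Delta(y_2-y_1,\dots,y_m-y_1).
\end{equation}
Indeed, factor out the $t_i$ and subtract the first vector from the others. The distance of $r\be+y_1$ from the span of the differences has the form $\sqrt{r^2+\mathrm{const}}$.

Let $\bX^\perp$ be the projection of $\bX$ onto $\be^\perp$, and define
\[
\begin{array}{llll}
\text{in (A):}& \widetilde\bX(t)=t\mathbf v+\bX(t), & c_{n,m}=b_n^m, & \cV_m=V_m(\conv\widetilde\bX[0,1]);\\[3pt]
\text{in (B):}& \widetilde\bX(t)=t\be+\bX^\perp(t), & c_{n,m}=\|\ba_n\|b_n^{m-1}, & \cV_m=U_m(\conv\widetilde\bX[0,1]).
\end{array}
\]

\begin{theorem}\label{thm:law}
Assume (A) or (B). Then, jointly in $m\in\{1,\dots,d\}$,
\[
V_m(n)/c_{n,m}\tod\cV_m .
\]
\end{theorem}

\begin{proof}
The set $K_n/b_n$ is the hull of the path $\lfloor nt\rfloor\ba_n/(nb_n)+\bX_n(t)$. In (A) this path converges in law to $\widetilde\bX$, and the claim follows by continuity. In (B) the set $\widetilde K_n=D_{\be_n,r_n}^{-1}(K_n/b_n)$ is the hull of
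\[
t\mapsto\frac{\lfloor nt\rfloor}{n}\,\be_n+D_{\be_n,r_n}^{-1}\bX_n(t).
\]
The maps $D_{\be_n,r_n}^{-1}$ converge to the projection onto $\be^\perp$, so this path also converges in law to $\widetilde\bX$. Thus $\widetilde K_n$ converges in law to $\conv\widetilde\bX[0,1]$. Since $V_m(n)/c_{n,m}=V_m(D_{\be_n,r_n}\widetilde K_n)/r_n$, Lemma \ref{lem:stretch} and Skorokhod's representation theorem finish the proof.
\end{proof}

\begin{remark}
Regime (A) is essentially \cite[Proposition 2.1]{CSS}. The anisotropic scaling in (B) goes back to \cite{WX2}. It is used for $\alpha>1$ in \cite[Theorem 2.5]{CSS}, where it yields the limit law of $V_m(n)$ itself for $m=d$.
\end{remark}

\section{Convergence of moments}\label{sec:mom}

The moment assumptions of \cite{CSS,WX2} come from enclosing the hull in a box, whose $m$-th intrinsic volume may grow like the $m$-th power of the largest step. We enclose it in a zonotope, in which each large step enters only linearly. Path decompositions in this spirit were used in \cite{MW} to prove integrability for L\'evy processes.

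\begin{lemma}\label{lem:tail}
If $p$ is admissible, then
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\,n\,\E\bigl[\|\eta_{n,1}\|^p;\|\eta_{n,1}\|>T\bigr]=0.
\]
\end{lemma}

\begin{proof}
As $\|\ba_n\|=o(nb_n)$, we may replace $\eta_{n,1}$ by $\bY_1/b_n$. Let $p<\alpha'<\alpha$. For large $x$ put $N=\lfloor n(x/C)^{\alpha'}\rfloor$, with $C$ from \eqref{potter}. Then $b_N\le xb_n$, and \eqref{array} gives
\[
n\Prob(\|\bY_1\|>xb_n)\le n\Prob(\|\bY_1\|>b_N)=O(n/N)=O(x^{-\alpha'})
\]
uniformly in $n$. Integration in $x$ proves the claim for $p<\alpha$. In the remaining case $p\ge2$, $b_n=\sqrt n$, and $n^{1-p/2}\E[\|\bY_1\|^p;\|\bY_1\|>T\sqrt n]\to0$.
\end{proof}

Let $H_n=\conv\bX_n[0,1]$ be the hull of the centred and rescaled walk.

\begin{proposition}\label{prop:ui}
If $p$ is admissible, then $\{\Vol_d(H_n+B^d)^p\}_{n\ge1}$ is uniformly integrable. Consequently, so are $\{V_m(H_n)^p\}_{n\ge1}$ and $\{\sup_{t}\|\bX_n(t)\|^p\}_{n\ge1}$.
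\end{proposition}

\begin{proof}
We drop the index $n$ from $\eta_{n,i}$ and set
\[
I=\{i\le n:\|\eta_i\|>1\},\qquad M=\max_{k\le n}\Bigl\|\sum_{i\le k,\,i\notin I}\eta_i\Bigr\|,\qquad \Pi=\prod_{i\in I}(1+\|\eta_i\|).
\]
Then $H_n+B^d\subseteq[-M-1,M+1]^d+\sum_{i\in I}[0,\eta_i]$. The volume of a zonotope is the sum of the absolute determinants of all $d$-element subfamilies of its generators. By Hadamard's inequality it is at most the product of $1+\|x\|$ over all generators $x$. Therefore
\begin{equation}\label{zono}
\Vol_d(H_n+B^d)\le(2M+3)^d\,\Pi .
\end{equation}
For fixed $n$ the right-hand side is in $L^p$, so we may assume that $n$ is large.

We first show that $\Pi^p$ is uniformly integrable. By independence, \eqref{array} and Lemma \ref{lem:tail},
\[
\E\Pi^p\le\exp\bigl(n\E[(1+\|\eta_1\|)^p;\|\eta_1\|>1]\bigr)\le C .
\]
For $T\ge1$ let $\Omega_T=\{\max_{i\le n}\|\eta_i\|\le T\}$. In the same way,
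\begin{align*}
\E[\Pi^p;\Omega_T^c]&\le Cn\,\E[(1+\|\eta_1\|)^p;\|\eta_1\|>T],\\
\E[\Pi^{2p};\Omega_T]&\le\exp\bigl((1+T)^{2p}\,n\Prob(\|\eta_1\|>1)\bigr).
\end{align*}
The first bound is small for large $T$ and $n$ by Lemma \ref{lem:tail}, and the second is bounded in $n$ for each $T$. This gives the uniform integrability of $\Pi^p$.

Now condition on $I$ and $(\eta_i)_{i\in I}$. The other steps are i.i.d., bounded by one, and by \eqref{array} their mean and second moment are $O(1/n)$. The inequalities of Doob and Rosenthal bound every conditional moment of $M$ by a deterministic constant. With $Z=(2M+3)^{dp}$ we obtain
\[
\E[Z\Pi^p;Z\Pi^p>T^2]\le\E[Z\Pi^p;\Pi^p>T]+\frac{\E[Z^2\Pi^p]}T\le C\,\E[\Pi^p;\Pi^p>T]+\frac CT .
\]
By \eqref{zono}, the first assertion follows. The others follow from \eqref{mixed} and $\|\bX_n(t)\|\le V_1(H_n)$.
\end{proof}

The next observation will show that the range of $p$ is optimal.

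\begin{lemma}\label{lem:inf}
Let $Z_1,\dots,Z_m$ be i.i.d.\ in $\R^q$, $1\le m\le q$, with a law whose support spans $\R^q$. Then $\Delta(Z_1,\dots,Z_m)>0$ with positive probability. If $\E\|Z_1\|^p=\infty$, then $\E[\Delta(Z_1,\dots,Z_m)^p]=\infty$.
\end{lemma}

\begin{proof}
With positive probability, $q$ independent copies of $Z_1$ form a basis. This proves the first claim. Suppose that $\E[\Delta(Z_1,\dots,Z_m)^p]<\infty$. By Fubini's theorem there is a basis $y_1,\dots,y_q$ such that $\E[\Delta(Z_1,y_J)^p]<\infty$ for every subfamily $y_J$ of $m-1$ vectors. The seminorm $x\mapsto\sum_J\Delta(x,y_J)$ vanishes only on the intersection of the spans of the $y_J$, which is $\{0\}$. It is thus a norm, and $\E\|Z_1\|^p<\infty$.
\end{proof}

\begin{theorem}\label{thm:mom}
Assume (A) or (B), and let $m\in\{1,\dots,d\}$.
\begin{itemize}
\item[(i)] If $p$ is admissible, then
\[
\lim_{n\to\infty}\frac{\E[V_m(n)^p]}{c_{n,m}^p}=\E[\cV_m^p]<\infty .
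\]
The limit is positive if $\bX$ is full.
\item[(ii)] Let $\bX$ be full, and in (B) let $m\ge2$. If $p$ is not admissible, then $\E[V_m(n)^p]/c_{n,m}^p\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $K_n/b_n\subseteq H_n+[0,\ba_n/b_n]$. By \eqref{segment} and \eqref{mixed}, in both regimes and for large $n$,
\begin{equation}\label{dom}
\frac{V_m(n)}{c_{n,m}}\le\frac{b_n^m}{c_{n,m}}\bigl(V_m(H_n)+Cr_nV_{m-1}(H_n)\bigr)\le C\Vol_d(H_n+B^d).
\end{equation}
The convergence in (i) follows from Theorem \ref{thm:law} and Proposition \ref{prop:ui}.

Let $Z_j=\widetilde\bX(j/m)-\widetilde\bX((j-1)/m)$. The hull of $\widetilde\bX$ contains the simplex with vertices $\widetilde\bX(j/m)$, $0\le j\le m$. Using Lemma \ref{lem:stretch} and \eqref{gram} in regime (B), we get
\begin{equation}\label{lower}
\cV_m\ge\frac{\Delta(Z_1,\dots,Z_m)}{m!}\ \text{ in (A)},\qquad
\cV_m\ge\frac{\Delta(Z_2-Z_1,\dots,Z_m-Z_1)}{m\cdot m!}\ \text{ in (B)}.
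\end{equation}
Let $\bX$ be full. We apply Lemma \ref{lem:inf} in $\R^d$ in case (A), and in $\be^\perp$, conditionally on $Z_1$, in case (B) with $m\ge2$. It shows that $\Prob(\cV_m>0)>0$; in case (B) with $m=1$ we simply have $\cV_1=1$. If $\alpha<2$ and $p\ge\alpha$, a non-constant stable vector has infinite $p$-th moment. The lemma then gives $\E[\cV_m^p]=\infty$, and (ii) follows from Fatou's lemma. If $\alpha=2$ and $p$ is not admissible, then $\E\|\bY_1\|^p=\infty$. The support of $\bY_1$ spans $\R^d$ and $V_m(n)\ge\Delta(\bY_1,\dots,\bY_m)/m!$, so $\E[V_m(n)^p]=\infty$ for all $n\ge m$.
\end{proof}

The two regimes can be merged into one statement, which needs no subsequences when $\alpha=1$.

\begin{corollary}\label{cor:unified}
If $\bX$ is full and $p$ is admissible, then \eqref{main} holds for every $m\in\{1,\dots,d\}$.
\end{corollary}

\begin{proof}
Passing to subsequences, we may assume (A) or (B). As in the proof of Theorem \ref{thm:law}, the variable $V_m(\conv\{t\ba_n+b_n\bX(t):0\le t\le 1\})/c_{n,m}$ converges a.s.\ to $\cV_m$. As in \eqref{dom}, it is dominated by $C\Vol_d(\conv\bX[0,1]+B^d)$, which is in $L^p$ by Proposition \ref{prop:ui} and Fatou's lemma. So both sides of \eqref{main} are equivalent to $c_{n,m}^p\E[\cV_m^p]$.
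\end{proof}

We now compute the limit of the means for walks with drift. Let $\mathbb T_m=\{t\in(0,1)^m:t_1+\dots+t_m\le1\}$.

\begin{corollary}\label{cor:mean}
Let $\alpha>1$, $\mu\ne0$, and let $\bX_1^\perp,\dots,\bX_m^\perp$ be independent copies of $\bX^\perp$. With $y_i=\bX_i^\perp(t_i)/t_i$,
\[
\lim_{n\to\infty}\frac{\E[V_m(n)]}{nb_n^{m-1}}=\frac{\|\mu\|}{m!}\int_{\mathbb T_m}\E\bigl[\Delta(y_2-y_1,\dots,y_m-y_1)\bigr]\dd t .
\]
If $\E\|\bY_1\|^2<\infty$ and $\Sigma_\perp$ is the covariance matrix of the projection of $\bY_1$ onto $\mu^\perp$, then
\[
\lim_{n\to\infty}\frac{\E[V_m(n)]}{n^{(m+1)/2}}=\frac{2^{(m+1)/2}\,\Gamma((m+1)/2)}{(m+1)!}\,\|\mu\|\,V_{m-1}\bigl(\Sigma_\perp^{1/2}B^d\bigr).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:mom} both limits equal $\|\mu\|\E[\cV_m]$. For an integrable L\'evy process $Z$ with independent copies $Z_i$, we have
\[
\E\bigl[V_m(\conv Z[0,1])\bigr]=\frac1{m!}\int_{\mathbb T_m}\frac{\E[\Delta(Z_1(t_1),\dots,Z_m(t_m))]}{t_1\cdots t_m}\dd t<\infty .
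\]
This is \cite[Theorem 3.5]{BZ} for $m=d$, and it follows for $m<d$ by Kubota's formula. Apply it to $Z=D_{\be,r}\widetilde\bX$, divide by $r$ and let $r\uparrow\infty$. Lemma \ref{lem:stretch}, \eqref{gram} and dominated convergence give the first formula.

For the second, we may assume $m\ge2$. Put $\mathcal E=\Sigma_\perp^{1/2}B^d$. By Kubota's formula in $\be^\perp$, the quantities $U_m(K)$ and $V_{m-1}(\mathcal E)$ are the same multiple of the averages of $\Vol_m(K|(\R\be+E))$ and $\Vol_{m-1}(\mathcal E|E)$ over $(m-1)$-dimensional subspaces $E\subseteq\be^\perp$. According to \cite[Theorem 3.11]{CSS}, the hull of a standard time-space Brownian motion in $\R^m$ up to time one has mean volume $2^{(m+1)/2}\pi^{(m-1)/2}/(m+1)!$. For $K=\conv\widetilde\bX[0,1]$, a linear change of variables shows that $\E[\Vol_m(K|(\R\be+E))]$ is this number times $\Vol_{m-1}(\mathcal E|E)/\kappa_{m-1}$. Averaging over $E$ finishes the proof.
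\end{proof}

\section{Variance asymptotics}\label{sec:var}

The first result improves \cite[Propositions 4.1 and 4.2]{CSS} and \cite[Propositions 3.5 and 3.6]{WX2} to the optimal moment condition.

\begin{theorem}\label{thm:var}
Let $\E\|\bY_1\|^2<\infty$. Then
\[
\lim_{n\to\infty}\frac{\Var V_m(n)}{n^m}=\Var\cV_m\ \text{ if }\mu=0,\qquad
\lim_{n\to\infty}\frac{\Var V_m(n)}{n^{m+1}}=\|\mu\|^2\Var\cV_m\ \text{ if }\mu\ne0 .
\]
Apart from the case $\mu\ne0$, $m=1$, the limit is positive unless $V_m(n)=0$ a.s.\ for all $n$.
\end{theorem}

\begin{proof}
The limits follow from Theorem \ref{thm:mom} with $p=1,2$. If $\mu=0$ and $\Sigma$ has rank less than $m$, or $\mu\ne0$ and $\Sigma_\perp$ has rank less than $m-1$, the walk stays in a subspace of dimension less than $m$, and $V_m(n)=0$. Otherwise \eqref{lower} shows that $\Prob(\cV_m>0)>0$. Outside the excluded case $\cV_m$ is arbitrarily small with positive probability, because $\sup_{t\le1}\|\bX(t)\|$ is. Hence $\cV_m$ is not constant.
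\end{proof}

\subsection{First intrinsic volume in the non-zero drift case}
From now on $\alpha>1$ and $\mu\ne0$. By scaling we assume that $\|\mu\|=1$, so $\be=\mu$. Recall that
\[
V_1(n)=\frac1{\kappa_{d-1}}\int_{\mathbb S^{d-1}}\max_{0\le k\le n}\ip{\bS(k)}\theta\dd\theta,
\]
with the surface measure $\mathrm d\theta$. Let $F_n$ be the part of this integral over the hemisphere $\{\ip\theta\be<0\}$, and let $F_n'$ be the same functional of the reversed steps $\bY_n,\dots,\bY_1$. On the opposite hemisphere we write
\[
\max_k\ip{\bS(k)}\theta=\ip{\bS(n)}\theta+\max_k\ip{\bS(n)-\bS(n-k)}{-\theta}.
\]
The integral of $\theta$ over that hemisphere is $\kappa_{d-1}\be$. We obtain the pathwise identity
\begin{equation}\label{split}
V_1(n)=\ip{\bS(n)}\be+F_n+F_n' .
\end{equation}
For $d=p=2$ the next result is due to \cite{WX1} and \cite[Theorem 1.7]{McW}.

\begin{theorem}\label{thm:V1}
For every admissible $p$ we have $(V_1(n)-\ip{\bS(n)}\be)/b_n\to0$ in $L^p$. In particular $(V_1(n)-n)/b_n$ converges in law to $\ip{\bX(1)}\be$. If $\E\|\bY_1\|^2<\infty$, then
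\[
\lim_{n\to\infty}\frac{\Var V_1(n)}n=\ip\be{\Sigma\be}.
\]
\end{theorem}

\begin{proof}
We may assume $p\ge1$. For $\ip\theta\be<0$ let $Z_n(\theta)=\max_{k\le n}\ip{\bS(k)}\theta/b_n$. The strong law of large numbers gives $Z_n(\theta)\to0$ a.s., and $0\le Z_n(\theta)\le\sup_t\|\bX_n(t)\|$. By Proposition \ref{prop:ui}, $\E[Z_n(\theta)^p]$ tends to zero and is bounded in $n$ and $\theta$. Jensen's inequality and dominated convergence yield $F_n/b_n\to0$ in $L^p$. As $F_n'$ has the same law as $F_n$, the theorem follows from \eqref{split}.
\end{proof}

\subsection{Time-space walks}
If the second moment is finite, the only case left is $\ip{\bY_1}\be=1$ a.s., which we assume in the rest of the article. Write $\xi_i=\bY_i-\be\in\be^\perp$, $W_k=\xi_1+\dots+\xi_k$ and $\cF_k=\sigma(\xi_1,\dots,\xi_k)$. Let $\varsigma$ be the surface measure on the unit sphere of $\be^\perp$ divided by $\kappa_{d-1}$; its total mass is $d-1$. The substitution $\theta=(u-\lambda\be)/\sqrt{1+\lambda^2}$ gives
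\begin{equation}\label{F}
F_n=\int\!\!\int_0^\infty M_n(u,\lambda)\,w(\lambda)\dd\lambda\,\varsigma(\mathrm du),\qquad M_n(u,\lambda)=\max_{0\le j\le n}\bigl(\ip{W_j}u-\lambda j\bigr),
\end{equation}
where $w(\lambda)=(1+\lambda^2)^{-(d+1)/2}$. For $x\in\be^\perp$ put
\begin{equation}\label{g}
g_k(x)=\int\!\!\int_0^\infty(\ip xu-\lambda k)^+w(\lambda)\dd\lambda\,\varsigma(\mathrm du)=\tfrac12\Bigl(\sqrt{k^2+\|x\|^2}-k\Bigr).
\end{equation}
The last equality is \eqref{split} for the single step $k\be+x$. Note that $g_k(x)$ is the value of $F_n$ when $\xi_k=x$ and all other $\xi_i$ vanish.

Suppose that $\E\|\xi_1\|^2<\infty$, and let $\bB$ be a Brownian motion in $\be^\perp$ with covariance matrix $\Sigma$. Since $\Sigma\ne0$, we have $\sigma_u^2:=\ip u{\Sigma u}>0$ for $\varsigma$-almost all $u$. For a continuous $f:[0,1]\to\be^\perp$ with $f(0)=0$ define
\begin{align*}
R_f(u,\nu)&=\max_{0\le t\le1}\bigl(\ip{f(t)-f(1)}u+\nu(1-t)\bigr),\\
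h(f)&=\int u\int_0^\infty\exp\bigl(-2\nu R_f(u,\nu)/\sigma_u^2\bigr)\dd\nu\,\varsigma(\mathrm du).
\end{align*}
Finally, set
\begin{gather*}
\gamma=2\,\E\ip{h(\bB)}{\Sigma h(\bB)},\qquad \Lambda_n=\sum_{k=1}^n\Var\bigl(g_k(\xi_1)+g_{n+1-k}(\xi_1)\bigr),\\
\ell_n=\E\bigl[\|\xi_1\|^2(\|\xi_1\|\wedge n)\bigr],\qquad \tau_n=\sum_{k=1}^n\frac{\E[\|\xi_1\|^2;\|\xi_1\|^2\le k]}{2k}.
\end{gather*}

\begin{theorem}\label{thm:log}
Let $\|\mu\|=1$, $\ip{\bY_1}\mu=1$ a.s.\ and $0<\E\|\xi_1\|^2<\infty$. Then $0<\gamma<\infty$,
\begin{equation}\label{varlog}
\Var V_1(n)\sim\gamma\log n+\Lambda_n,\qquad c\,\ell_n-C\le\Lambda_n\le C\ell_n,
\end{equation}
and
\begin{equation}\label{clt}
\frac{V_1(n)-n-\tau_n}{\sqrt{\log n}}\tod\mathrm N(0,\gamma).
\end{equation}
In particular, $\Var V_1(n)\sim\gamma\log n$ if and only if $\ell_n=o(\log n)$.
\end{theorem}

As in \cite{WX1}, we expand $F_n$ into martingale differences, but now we must identify each of them up to an error $o(k^{-1/2})$. Let $f_k$ be the piecewise linear function with $f_k(j/k)=W_j/\sqrt k$, $0\le j\le k$. The leading term will be
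\[
N_n=\sum_{1\le k<\lfloor n/2\rfloor}k^{-1/2}\ip{\xi_{k+1}}{h(f_k)} .
\]
The following three lemmas are stated under the assumptions of Theorem \ref{thm:log}.

\begin{lemma}\label{lem:N}
We have $0<\gamma<\infty$, $\sup_k\E\|h(f_k)\|^2<\infty$ and $\E[h(f_k)]\to0$. Moreover, $\E[N_n^2]\sim\frac\gamma2\log n$, and $N_n/\sqrt{\log n}$ converges in law to $\mathrm N(0,\gamma/2)$.
\end{lemma}

\begin{proof}
Since $R_f(u,\nu)\ge(\nu-\|f(1)\|)^+$ and $\sigma_u^2\le\tr\Sigma$, for all $T\ge0$,
\begin{equation}\label{htail}
\int_T^\infty\exp\bigl(-2\nu R_f(u,\nu)/\sigma_u^2\bigr)\dd\nu\le(2\|f(1)\|-T)^++\int_T^\infty\exp(-\nu^2/\tr\Sigma)\dd\nu .
\end{equation}
Hence $h$ is continuous in the uniform norm and $\|h(f)\|\le C(1+\|f(1)\|)$. The variables $\|W_k\|^2/k$ are uniformly integrable, and therefore so are $\|h(f_k)\|^2$. Put $Q(f)=\ip{h(f)}{\Sigma h(f)}$. Donsker's theorem gives $\E[Q(f_k)]\to\gamma/2<\infty$, whence $\E[N_n^2]=(\gamma/2+o(1))\log n$. It also gives $\E[h(f_k)]\to\E[h(\bB)]$, and this limit is zero because $h(-f)=-h(f)$.

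To see that $\gamma>0$, take $x\ne0$ in the range of $\Sigma$ and $f(t)=tx$. Then $R_f(u,\nu)=(\nu-\ip xu)^+$. If $\ip xu>0$, the inner integral in the definition of $h(f)$ is larger at $u$ than at $-u$. Thus $\ip x{h(f)}>0$, so $Q(f)>0$. As $Q$ is continuous and $f$ lies in the support of the law of $\bB$, we get $\gamma>0$.

Next we show that the predictable quadratic variation of $N_n$ satisfies
\begin{equation}\label{qv}
\frac1{\log n}\sum_{1\le k<\lfloor n/2\rfloor}\frac{Q(f_k)}k\longrightarrow\frac\gamma2\quad\text{in }L^1 .
\end{equation}
We use the covariance argument from the almost sure central limit theorem of Lacey and Philipp \cite{LP}. Let $\varphi$ be bounded and Lipschitz, and let $k\le l$. Replacing $\xi_1,\dots,\xi_k$ by zeros makes $f_l$ independent of $f_k$ and moves it by at most $\max_{j\le k}\|W_j\|/\sqrt l$. So $|\Cov(\varphi(f_k),\varphi(f_l))|\le C\sqrt{k/l}$, and $\sum_{k<\lfloor n/2\rfloor}\varphi(f_k)/k$ has variance $O(\log n)$. This proves \eqref{qv} with $\varphi$ in place of $Q$ and limit $\E[\varphi(\bB)]$. The functions $Q_T(f)=\inf_{f'}\{Q(f')\wedge T+T\|f-f'\|_\infty\}$ are bounded, Lipschitz, and increase to $Q$. Since $\E[(Q-Q_T)(f_k)]\to\E[(Q-Q_T)(\bB)]$, which is small for large $T$, we obtain \eqref{qv}.

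Finally, the variables $\ip{\xi_{k+1}}{h(f_k)}^2$ are uniformly integrable, because $\xi_{k+1}$ is independent of $f_k$. This gives the Lindeberg condition for $N_n/\sqrt{\log n}$, and the martingale central limit theorem \cite[Corollary 3.1]{HH} applies.
\end{proof}

For $0\le k<n$ and $x\in\be^\perp$, let $\delta_{k,n}(x)$ be the value of $F_n$ with $\xi_{k+1}$ replaced by $x$, minus its value with $\xi_{k+1}$ replaced by $0$. Put $\Gamma_{k,n}(x)=\E[\delta_{k,n}(x)\mid\cF_k]$.

\begin{lemma}\label{lem:step}
For all $0\le k<n$ and $x\in\be^\perp$,
\begin{equation}\label{step1}
\E\bigl[(\Gamma_{k,n}(x)-g_{k+1}(x))^2\bigr]\le\frac{C\|x\|^2}{k+1}.
\end{equation}
For fixed $x$, as $k\to\infty$ and $n/k\to\infty$,
\begin{equation}\label{step2}
\sqrt k\,\Gamma_{k,n}(x)-\ip x{h(f_k)}\longrightarrow0\quad\text{in }L^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge1$ let $\rho_k=\sup_{j\ge1}\|W_j\|/(j\vee k)$. Apply Doob's inequality to the submartingale $(\|W_j\|/\sqrt k-T)^+$, $j\le k$, and to the reverse submartingale $(\sqrt k\|W_j\|/j-T)^+$, $j\ge k$. This gives
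\[
\E\bigl[((\sqrt k\rho_k-T)^+)^2\bigr]\le8\,\E\bigl[((\|W_k\|/\sqrt k-T)^+)^2\bigr],
\]
so $k\rho_k^2$ is uniformly integrable. Let $W^*$ be the walk with $\xi_{k+1}$ replaced by $0$, and put $\rho_k^*=\sup_{j\ge1}\|W^*_j\|/(j\vee(k+1))$. This variable is stochastically dominated by $\rho_{k\vee1}$, so $(k+1)(\rho_k^*)^2$ is uniformly integrable too.

Let $M^{\le}$ and $M^{>}$ be the maxima of $\ip{W_j^*}u-\lambda j$ over $0\le j\le k$ and over $k<j\le n$. When $\xi_{k+1}=x$ we have $M_n(u,\lambda)=\max(M^\le,M^>+\ip xu)$. Therefore
\begin{equation}\label{delta}
\delta_{k,n}(x)=\int\!\!\int_0^{\ip xu}\!\!\int_0^\infty\one\{s>M^\le-M^>\}\,w(\lambda)\dd\lambda\dd s\,\varsigma(\mathrm du),
\end{equation}
where the integral in $s$ is oriented. By \eqref{g}, $g_{k+1}(x)$ is given by the same formula with the indicator $\one\{s>\lambda(k+1)\}$. We claim that the two indicators agree whenever
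\begin{equation}\label{agree}
\Bigl|\lambda-\frac{s^+}{k+1}\Bigr|>2\rho_k^* .
\end{equation}
If $\lambda>s^+/(k+1)+2\rho_k^*$, then $M^\le\ge0$ and $M^>\le(\rho_k^*-\lambda)(k+1)$, so both vanish. If $0<\lambda<s^+/(k+1)-2\rho_k^*$, then $M^\le\le\rho_k^*(k+1)$ and $M^>\ge-(\rho_k^*+\lambda)(k+1)$, so both equal one. It follows that
\[
|\delta_{k,n}(x)-g_{k+1}(x)|\le4(d-1)\|x\|\rho_k^*,
\]
which proves \eqref{step1}.

For \eqref{step2}, substitute $\lambda=\nu/\sqrt k$ in \eqref{delta}. We have
\[
M^\le=\ip{W_k}u-\lambda k+\sqrt k\,R_{f_k}(u,\nu),\qquad M^>=\ip{W_k}u-\lambda(k+1)+\widetilde M,
\]
where $\widetilde M$ is independent of $\cF_k$ and distributed as $M_{n-k-1}(u,\lambda)$. Thus
\[
\sqrt k\,\Gamma_{k,n}(x)=\int\!\!\int_0^{\ip xu}\!\!\int_0^\infty\Prob\Bigl(\frac{\widetilde M}{\sqrt k}>R_{f_k}(u,\nu)+\frac{\lambda-s}{\sqrt k}\Bigm|\cF_k\Bigr)\,w\Bigl(\frac\nu{\sqrt k}\Bigr)\dd\nu\dd s\,\varsigma(\mathrm du).
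\]
Fix $s$, $\nu>0$ and $u$ with $\sigma_u>0$. For an integer $T$, the indices $j\ge Tk$ can affect $M_{n-k-1}(u,\lambda)$ only if $\rho_{Tk}\ge\nu/\sqrt k$, which has probability at most $C/(T\nu^2)$. By Donsker's theorem, $\widetilde M/\sqrt k$ therefore converges in law to $\sup_{t\ge0}(\ip{\bB(t)}u-\nu t)$, which is exponential with rate $2\nu/\sigma_u^2$. The limiting distribution function is continuous, so the distribution functions converge uniformly. Hence the integrand above differs from $\exp(-2\nu R_{f_k}(u,\nu)/\sigma_u^2)$ by at most a deterministic quantity, which is bounded by one and tends to zero.

By dominated convergence, the range $\nu\le T$ contributes $o(1)$ to the difference in \eqref{step2}, for every fixed $T$. By \eqref{agree}, the range $\nu>T$ contributes at most
\[
C\|x\|\,\E\bigl[(\|x\|+2\sqrt k\rho_k^*-T)^+\bigm|\cF_k\bigr]
\]
to $\sqrt k\,\Gamma_{k,n}(x)$ in absolute value. Its contribution to $h(f_k)$ is controlled by \eqref{htail}. By uniform integrability both bounds tend to zero in $L^2$ as $T\to\infty$, uniformly in $k$ and $n$.
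\end{proof}

\begin{lemma}\label{lem:exp}
We have
\[
F_n-\E[F_n]=\sum_{k=1}^n\bigl(g_k(\xi_k)-\E[g_k(\xi_1)]\bigr)+N_n+E_n,\qquad\text{where }\E[E_n^2]=o(\log n).
\]
Moreover, $\E[F_n]=\sum_{k=1}^n\E[g_k(\xi_1)]+O(1)$.
\end{lemma}

\begin{proof}
The value of $F_n$ with $\xi_{k+1}$ replaced by $0$ has the same conditional expectation given $\cF_k$ and given $\cF_{k+1}$. Hence
\[
\E[F_n\mid\cF_{k+1}]-\E[F_n\mid\cF_k]=\Gamma_{k,n}(\xi_{k+1})-\E[\Gamma_{k,n}(\xi_{k+1})\mid\cF_k].
\]
Put $\varepsilon_{k,n}(x)=\Gamma_{k,n}(x)-g_{k+1}(x)-k^{-1/2}\ip x{h(f_k)}$, where the last term is omitted unless $1\le k<\lfloor n/2\rfloor$. Then $E_n$ is the sum of the martingale differences $\varepsilon_{k,n}(\xi_{k+1})-\E[\varepsilon_{k,n}(\xi_{k+1})\mid\cF_k]$, and so
\[
\E[E_n^2]\le\sum_{k=0}^{n-1}\E[\varepsilon_{k,n}(\xi_{k+1})^2].
\]
By \eqref{step1} and Lemma \ref{lem:N}, $(k+1)\E[\varepsilon_{k,n}(x)^2]\le C\|x\|^2$. For fixed $x$ this quantity tends to zero as $k,n/k\to\infty$, by \eqref{step2} and $0\le g_k(x)\le\|x\|^2/(4k)$. The step $\xi_{k+1}$ is independent of $\cF_k$ and square integrable. By dominated convergence, $(k+1)\E[\varepsilon_{k,n}(\xi_{k+1})^2]$ is bounded and tends to zero as $k,n/k\to\infty$. Summation gives $\E[E_n^2]=o(\log n)$.

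For an integrable real random walk $z$, Kac's formula \cite{Kac} states that $\E[\max_{0\le j\le n}z_j]=\sum_{k=1}^n\E[z_k^+]/k$. With \eqref{F} and \eqref{g} it gives $\E[F_n]=\sum_{k=1}^n\E[g_k(W_k)]/k$. As $g_k(x)=kg_1(x/k)$ and $g_1$ has bounded third derivatives, the Hessian of $g_k$ is Lipschitz with constant $C/k^2$. Since also $g_k(0)=0$ and $\nabla g_k(0)=0$, Taylor's formula yields
\[
|g_k(y+x)-g_k(y)-\ip{\nabla g_k(y)}x-g_k(x)|\le C\|x\|^2\|y\|/k^2 .
\]
Take $y=W_{i-1}$ and $x=\xi_i$, take expectations and sum over $i\le k$. We get
\[
\bigl|\E[g_k(W_k)]/k-\E[g_k(\xi_1)]\bigr|\le Ck^{-3/2},
\]
which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $N_n'$ and $E_n'$ be defined from the reversed steps. The variables $N_n$ and $N'_n$ depend on disjoint sets of steps, so they are independent and identically distributed. Put
\[
G_{k}=g_k(\xi_k)+g_{n+1-k}(\xi_k)-\E[g_k(\xi_1)+g_{n+1-k}(\xi_1)],\qquad J_n=\sum_{k=1}^nG_{k}.
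\]
Then $\E[J_n^2]=\Lambda_n$, and \eqref{split} and Lemma \ref{lem:exp} give
\[
V_1(n)-\E[V_1(n)]=J_n+N_n+N_n'+E_n+E_n' .
\]
Both $J_n$ and $N_n$ are sums of martingale differences for $(\cF_k)$. Hence
\begin{align*}
|\E[J_nN_n]|&=\Bigl|\sum_{1\le k<\lfloor n/2\rfloor}k^{-1/2}\bigl\langle\E[G_{k+1}\xi_{k+1}],\E[h(f_k)]\bigr\rangle\Bigr|\\
&\le C\Lambda_n^{1/2}\Bigl(\sum_{k=1}^n\frac{\|\E[h(f_k)]\|^2}k\Bigr)^{1/2}=o(\Lambda_n+\log n),
\end{align*}
where we used $\E[h(f_k)]\to0$. Since $J_n$ is invariant under reversal of the steps, the same holds for $N_n'$. Lemmas \ref{lem:N} and \ref{lem:exp} now give $\Var V_1(n)\sim\gamma\log n+\Lambda_n$.

To compare $\Lambda_n$ with $\ell_n$, note that $g_k(x)$ is comparable to $\min(\|x\|,\|x\|^2/k)$. So $\sum_{k\le n}g_k(x)^2$ is at most $C\|x\|^2(\|x\|\wedge n)$ for all $x$, and at least $c\|x\|^2(\|x\|\wedge n)$ for $\|x\|\ge1$. Also $\sum_{k\ge1}(\E[g_k(\xi_1)])^2<\infty$. As $g_k^2\le(g_k+g_{n+1-k})^2\le2g_k^2+2g_{n+1-k}^2$, this completes the proof of \eqref{varlog}.

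It remains to prove \eqref{clt}. By the Borel--Cantelli lemma, a.s.\ $\|\xi_k\|^2\le k$ for all large $k$. Moreover,
\[
\Bigl|g_k(x)-\frac{\|x\|^2}{4k}\Bigr|\le\frac{\|x\|^4}{16k^3},\qquad\sum_{k\ge1}\frac{\E[\|\xi_1\|^4;\|\xi_1\|^2\le k]}{k^2}\le C\,\E\|\xi_1\|^2 .
\]
Kolmogorov's convergence criterion shows that $\sum_{k\le n}g_k(\xi_k)-\tau_n/2$ converges a.s. By both parts of Lemma \ref{lem:exp}, $(F_n-\tau_n/2-N_n)/\sqrt{\log n}\to0$ in probability. The same is true for $F_n'$ and $N_n'$. Thus \eqref{clt} follows from \eqref{split}, Lemma \ref{lem:N} and the independence of $N_n$ and $N_n'$.
\end{proof}

In the plane the constant can be evaluated. We state the result for an arbitrary drift and for the perimeter $L_n=2V_1(n)$.

\begin{corollary}\label{cor:plane}
Let $d=2$, $\mu\ne0$, $\ip{\bY_1-\mu}\mu=0$ a.s.\ and $\sigma^2=\E\|\bY_1-\mu\|^2\in(0,\infty)$. If $\E\|\bY_1\|^3<\infty$, then
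\[
\lim_{n\to\infty}\frac{\Var L_n}{\log n}=\frac{c_*\sigma^4}{\|\mu\|^2},\qquad
c_*=\frac92-\frac{\pi^2}3-\log2+\sum_{k=2}^\infty\frac1{k^2}\log\frac{k^2}{k^2-1}=0.6096\ldots
\]
If instead $\Prob(\|\bY_1\|>t)$ is of order $t^{-\beta}$ with $2<\beta<3$, then $\Var L_n$ is of order $n^{3-\beta}$.
\end{corollary}

\begin{proof}
By scaling let $\|\mu\|=1$. In the first case $\ell_n$ is bounded, and in the second it is of order $n^{3-\beta}$. A change of variables in $h$ shows that $\gamma$ is proportional to $\sigma^4$. So it suffices to prove that $4\gamma=c_*$ when $\sigma=1$.

Let $B$ be a standard real Brownian motion. For $\lambda>0$ put
\[
M^\pm_t(\lambda)=\sup_{s\le t}(\pm B(s)-\lambda s),\qquad p_t^\pm(\lambda)=\exp\bigl(-2\lambda(M_t^\pm(\lambda)\mp B(t)+\lambda t)\bigr),
\]
and let $M^\pm=M_\infty^\pm$ and $h^\pm=\int_0^\infty p_1^\pm(\lambda)\dd\lambda$. Here $\varsigma$ gives mass $1/2$ to each of $\pm1$. So $h(B)=(h^+-h^-)/2$ and $\gamma=\E[(h^+)^2]-\E[h^+h^-]$. The conditional mean of $M^\pm(\lambda)$ given the path up to time $t$ is $M_t^\pm(\lambda)+p_t^\pm(\lambda)/(2\lambda)$, and It\^o's formula gives
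\[
M^\pm(\lambda)=\frac1{2\lambda}\pm\int_0^\infty p_t^\pm(\lambda)\dd B(t).
\]
By It\^o's isometry and Brownian scaling,
\[
I^\pm:=\int_0^\infty\Cov(M^+(1),M^\pm(\nu))\dd\nu=\pm\int_0^\infty\!\!\int_0^\infty\E\bigl[p_1^+(\sqrt t)\,p_1^\pm(\nu\sqrt t)\bigr]\dd t\dd\nu=\pm2\,\E[h^+h^\pm].
\]
Hence $4\gamma=2I^++2I^-$.

The durations and increments $(t,x)$ of the faces of the concave majorant of $B$ on $[0,\infty)$ form a Poisson process on $(0,\infty)^2$ with intensity $t^{-1}\Prob(B(t)\in\mathrm dx)\dd t$, see \cite{Gro,PU}. The variable $M^+(\lambda)$ is the sum of $(x-\lambda t)^+$ over its points. Campbell's formula gives
\[
I^+=\int_0^\infty\frac{\E[(B(t)-t)^+B(t)^2]}{2t^2}\dd t=\frac12\,\E[B(1)^4;B(1)>0]=\frac34 .
\]

For $I^-$ we use Doob's formula for the probability that $B$ stays between two lines, see \cite[Eq.\ (4.3)]{Doob} or \cite{YD}. With $q_k=k+(k-1)\nu$ and $q_k'=k-1+k\nu$, it states that for $a,b>0$,
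\begin{align*}
\Prob(M^+(1)>a,M^-(\nu)>b)&=\sum_{k\ge1}\Bigl(e^{-2k(q_ka+q_{k+1}b)}+e^{-2k(q_{k+1}'a+q_k'b)}\Bigr)\\
&\quad-\sum_{k\ge2}\Bigl(e^{-2q_k(ka+(k-1)b)}+e^{-2q_k'((k-1)a+kb)}\Bigr).
\end{align*}
Integrating in $a$ and $b$ and subtracting the product of the means, we find
\begin{align*}
4\Cov(M^+(1),M^-(\nu))&=\frac1{2+\nu}-\frac2{1+2\nu}+\sum_{k\ge2}\frac1{k^2}\Bigl(\frac1{q_kq_{k+1}}+\frac1{q_k'q_{k+1}'}\Bigr)\\
&\quad-\sum_{k\ge2}\frac1{k(k-1)}\Bigl(\frac1{q_k^2}+\frac1{(q_k')^2}\Bigr).
\end{align*}
Now integrate over $\nu>0$. The first two terms together give $-2\log2$. For $k\ge2$, each of $1/(q_kq_{k+1})$ and $1/(q'_kq'_{k+1})$ gives $\log(k^2/(k^2-1))$, and each of $q_k^{-2}$ and $(q_k')^{-2}$ gives $1/(k(k-1))$. Since $\sum_{k\ge2}k^{-2}(k-1)^{-2}=\pi^2/3-3$, we get
\[
2I^-=3-\frac{\pi^2}3-\log2+\sum_{k\ge2}\frac1{k^2}\log\frac{k^2}{k^2-1}.
\]
Adding $2I^+=3/2$ finishes the proof.
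\end{proof}

\begin{remark}
The value $I^+=3/4$ is the variance constant of the convex minorant found in \cite{AKMV}, and $\tau_n$ corresponds to the centring in \cite[Theorem 1.1]{AKMV}. The term $I^-$ is the covariance between the two parts of the boundary, which was missing. The second part of the corollary shows that the conjectures of \cite{WX1} and \cite{McW} are false under a second moment alone, even though \eqref{clt} remains valid.
\end{remark}

We close with heavy-tailed time-space walks. The corresponding result for the convex minorant is \cite[Theorem 1.2]{AKMV}.

\begin{proposition}\label{prop:stable}
Let $1<\alpha<2$, $\|\mu\|=1$ and $\ip{\bY_1}\mu=1$ a.s. Then $n(V_1(n)-n)/b_n^2$ converges in law to the a.s.\ finite variable
\[
\int\!\!\int_0^\infty\Bigl(\sup_{t\le1}\bigl(\ip{\bX(t)}u-\nu t\bigr)+\sup_{t\le1}\bigl(\ip{\bX(1)-\bX(t)}u-\nu(1-t)\bigr)\Bigr)\dd\nu\,\varsigma(\mathrm du).
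\]
\end{proposition}

\begin{proof}
Substituting $\lambda=\nu b_n/n$ in \eqref{F} gives
\[
\frac{nF_n}{b_n^2}=\int\!\!\int_0^\infty\sup_{t\le1}\bigl(\ip{\bX_n(t)}u-\nu t\bigr)\,w(\nu b_n/n)\dd\nu\,\varsigma(\mathrm du).
\]
The same formula holds for $F_n'$ with the second supremum from the statement, taken over $t\in\{0,1/n,\dots,1\}$. As $b_n/n\to0$, the integrals over $\nu\le T$ converge jointly in law by the continuous mapping theorem.

Let $Z_{n,T}$ be the part of $nF_n/b_n^2$ coming from $\nu>T$, and put $s_j=\sup_{t\le2^{-j}}\|\bX_n(t)\|$. The supremum above is at most $\sum_{j\ge0}(s_j-\nu2^{-j-1})^+$. Integrating in $\nu$ and using the subadditivity of the square root, we get
\[
\E\bigl[Z_{n,T}^{1/2}\bigr]\le C\sum_{j\ge0}2^{j/2}\,\E\bigl[(s_j-T2^{-j-1})^+\bigr].
\]
If $N=\lfloor n2^{-j}\rfloor\ge1$, then $s_j=(b_N/b_n)\sup_t\|\bX_N(t)\|$, and otherwise $s_j=0$. Choose $\alpha''\in(\alpha,2)$. By \eqref{potter} and Proposition \ref{prop:ui} with $p=1$, the $j$-th term is at most $C2^{j/2-j/\alpha''}$, and it tends to zero as $T\to\infty$ uniformly in $n$. Hence $\sup_n\E[Z_{n,T}^{1/2}]\to0$, and likewise for $F_n'$. It follows that $n(F_n+F_n')/b_n^2$ is tight, so the stated limit is finite. We conclude by \eqref{split} and \cite[Theorem 3.2]{Bil}.
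\end{proof}

\end{document}
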